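\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Shooting method for Einstein-Dirac equations]
{Particlelike solutions of Einstein-Dirac equations with arbitrary redshift or mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct ground states and excited states of the static, spherically symmetric Einstein-Dirac equations without any smallness assumption. For each even number of fermions, each parity and each number of nodes, we obtain a connected family of normalized solutions on which the central redshift takes every positive value. We deduce that every nonzero fermion mass $m$ admits infinitely many normalized solutions. On the other hand, there is no solution whose frequency is small compared with $|m|$.
\end{abstract}

\maketitle

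\section{Introduction}
This paper is about fermions bound together by their own gravitational field. Finster, Smoller and Yau \cite{FSY} computed such states numerically. They found one family for each number of nodes, running from the Newtonian limit to arbitrarily strong fields. Our purpose is to prove that these families exist.

The metric is
$$
\mathrm{diag}\left(T^{-2},-A^{-1},-r^2,-r^2\sin^2\vartheta\right),
$$
where $A$ and $T$ depend only on $r$. The matter is a filled shell of $2k$ fermions of mass $m\neq0$, frequency $\omega>0$ and angular momentum $k-\frac12$, where $k\geq1$ is an integer. It is described by two real radial functions $\Phi=(\Phi_1,\Phi_2)$, and the Einstein-Dirac equations reduce to
\begin{align}
\sqrt A\,\frac{d\Phi_1}{dr}&=\frac kr\Phi_1-(\omega T+m)\Phi_2,\label{ed1}\\
\sqrt A\,\frac{d\Phi_2}{dr}&=(\omega T-m)\Phi_1-\frac kr\Phi_2,\\
r\frac{dA}{dr}&=1-A-16\pi k\omega T^2|\Phi|^2,\\
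\frac{2rA}{T}\frac{dT}{dr}&=A-1-16\pi kT\Big(\omega T|\Phi|^2-\frac{2k}{r}\Phi_1\Phi_2-m(\Phi_1^2-\Phi_2^2)\Big).\label{ed4}
\end{align}
The singlet state of \cite{FSY,RN} is the case $k=1$; for general $k$ see \cite{L1,AB}. A negative $m$ stands for a state of the opposite parity.

We call a solution on $(0,\infty)$ \emph{particlelike} if $A$ and $T$ are positive and continuous on $[0,\infty)$, if $A(0)=1$, $\Phi_1=O(r^k)$ and $\Phi_2=O(r^{k+1})$ at the origin, and if
\begin{equation}\label{bc}
\lim_{r\to\infty}T=1,\qquad \lim_{r\to\infty}r(1-A)<\infty,\qquad
\int_0^\infty|\Phi|^2\frac{T}{\sqrt A}\,dr=\frac1{4\pi}.
\end{equation}
Its \emph{central redshift} is $T(0)-1$. Its \emph{nodes} are the positive zeros of $\Phi_1$ if $m>0$, and those of $\Phi_2$ if $m<0$.

The existence proofs known to us concern small solutions with $k=1$. Rota Nodari \cite{RN} solved (\ref{ed1}--\ref{ed4}) for $0<\omega<m$ with $m-\omega$ small, by perturbing the ground state of the Choquard equation. Stuart \cite{St} obtained a similar result with precise asymptotics. According to \cite{RN}, Bird \cite{Bird} had found small solutions by a fixed point argument. Strong fields, excited states and large $k$ have been explored numerically \cite{FSY,L1,L2,AB}. Our main result covers all of these cases.

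\begin{thm}\label{th:main}
Let $k\geq1$, $n\geq0$ and $\sigma=\pm1$. There is a connected family of particlelike solutions of (\ref{ed1}--\ref{ed4}) with exactly $n$ nodes and $\operatorname{sgn}m=\sigma$, on which $\omega T(0)/|m|$ takes every value in $(1,\infty)$ and the central redshift takes every value in $(0,\infty)$. For these solutions $0<\omega<|m|$, $T$ is strictly decreasing and $\Phi$ decays exponentially.
\end{thm}

The topology is that of the data at the origin; see Theorem \ref{th:branch}. Because of the normalization in \eqref{bc}, the mass $m$ varies along the family. One can also prescribe it.

\begin{thm}\label{th:mass}
Let $k\geq1$.
\begin{itemize}
\item[(i)] For each family of Theorem \ref{th:main} there is $\delta>0$ such that $\omega/|m|$ takes every value in $(1-\delta,1)$ and $|m|$ takes every value in $(0,\delta)$.
\item[(ii)] For every $m\neq0$ there are infinitely many particlelike solutions of mass $m$. More precisely, there is one with $n$ nodes for every sufficiently large $n$.
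\end{itemize}
\end{thm}

After a scaling, part (i) with $k=1$, $n=0$, $\sigma=1$ gives Theorem 1.1 of \cite{RN}. The next result shows that the interval $(1,\infty)$ in Theorem \ref{th:main} is optimal. It also shows that the theorem of \cite{RN} does not extend to particlelike solutions for all $0<\omega<m$.

\begin{thm}\label{th:nec}
There is an absolute constant $c_0>0$ such that every particlelike solution satisfies $\omega T(0)>|m|$ and $\omega\geq c_0|m|$.
\end{thm}

We do not determine the best $c_0$, and our proof gives a very small value. We also do not prove that the families form the spirals observed in \cite{FSY}. Uniqueness for given $n$ and given redshift is not to be expected in general \cite{L2}.

We use a shooting argument based on the number of nodes. This method was applied to nonlinear Dirac equations in \cite{BCDM}. The closest precedent is the work of Bizo\'n and Wasserman \cite{BW} on boson stars. The radial variable that makes the equations regular at $A=0$ is borrowed from Breitenlohner, Forg\'acs and Maison \cite{BFM}. The specific difficulty here is that Dirac fields can violate the null energy condition (see \cite{We}). Hence $\sqrt A$ might touch zero and grow again, and the shooting might converge to such an orbit. We exclude this by means of explicit trapping regions.

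Section \ref{sec:2} contains the proofs. Its first three subsections construct the families, the fourth follows $\omega$ and $m$ along them, and the last proves Theorem \ref{th:nec}.

\section{Shooting method for Einstein-Dirac equations}\label{sec:2}
Fix $k$ and $\sigma=\operatorname{sgn}m$. We write $r$ in place of $|m|r$ and set
\begin{equation}\label{scal}
E=\frac{\omega T}{|m|},\qquad N=\sqrt A,\qquad (\alpha,\beta)=|m|\sqrt{\frac{16\pi k}{\omega}}\;(\Phi_1,\Phi_2).
\end{equation}
This removes $\omega$ and $|m|$ from the equations. We shall label the solutions that are regular at the origin by
$$
(E_0,\lambda)\in\mathcal P=(1,\infty)\times(0,\infty),\qquad E(0)=E_0,\quad \alpha\sim\lambda r^k .
$$
Such a solution is a \emph{bound state} if it exists for all $r>0$ with $0<N<1$, $r(1-N^2)$ has a finite limit, $E$ decreases strictly to some $E_\infty\in(0,1)$, and $\alpha,\beta$ decay exponentially. As in \cite{FSY}, a bound state becomes a particlelike solution when we undo \eqref{scal} with
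\begin{equation}\label{back}
4km^2=Q:=\int_0^\infty E(\alpha^2+\beta^2)\frac{dr}{N},\qquad \omega=|m|E_\infty .
\end{equation}
The central step is therefore the following result.

\begin{thm}\label{th:branch}
For every $n\geq0$ there is a connected set $\mathcal C_n\subset\mathcal P$ of bound states with $n$ nodes on which $E_0$ takes every value in $(1,\infty)$. The functions $E_\infty$ and $Q$ are continuous on $\mathcal C_n$.
\end{thm}

The number of nodes is large for small $\lambda$ and zero for large $\lambda$. We shall show that, where it is finite, it can only jump at a bound state.

\subsection{The rescaled system}
Let $ds=dr/N$ and $d\tau=ds/r$, with $s\to0$ and $\tau-\log r\to0$ at the origin. From now on a prime means $d/d\tau$. We use the notation
\begin{gather*}
y=-E'/E,\qquad x=\sigma/E,\qquad a=\alpha/r,\qquad b=E\beta,\qquad p=r^2(E^2-1),\\
R^2=\alpha^2+\beta^2,\qquad X=E^2R^2,\qquad D=E^2(\alpha^2-\beta^2).
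\end{gather*}
Equation \eqref{ed4} becomes the constraint
\begin{equation}\label{con}
Y:=N^2+2Ny-1=X-xD-2kab .
\end{equation}
Differentiating it, we obtain the last equation of the polynomial system
\begin{equation}\label{sys}
\left\{\begin{aligned}
r'&=Nr,& E'&=-yE,\\
\alpha'&=k\alpha-r(E+\sigma)\beta,& \beta'&=r(E-\sigma)\alpha-k\beta,\\
2N'&=1-N^2-X,\quad& y'&=-(N+y)y+X-\tfrac12xD .
\end{aligned}\right.
\end{equation}
This system preserves \eqref{con} and is invariant under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. It gives
\begin{equation}\label{masses}
\big(r(1-N^2)\big)'=rNX,\qquad \Big(\frac{ry}{E}\Big)'=\frac rE\Big(X-\frac x2D\Big).
\end{equation}
Since $|D|\leq X$, a nontrivial regular solution has $N<1$, and, if $E_0>\frac12$, it has $y>0$ as long as $E\geq\frac12$.

To treat both parities together, put $\kappa=\sigma k$, and let $(f,g)=(\alpha,\beta)$ if $\sigma=1$ and $(f,g)=(\beta,-\alpha)$ if $\sigma=-1$. Then $f'=\kappa f-r(E+1)g$ and $g'=r(E-1)f-\kappa g$. The nodes are the zeros of $f$, and they are simple. We have
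\begin{gather}
(fg)'=r\big[(E-1)f^2-(E+1)g^2\big],\label{fg}\\
\Pi:=Y/E=(E-1)f^2+(E+1)g^2-2\kappa fg/r.\label{Pi}
\end{gather}
In particular $Y>0$ at a node. Between nodes, $\zeta=g/f$ and $w=r(E+1)\zeta$ satisfy $f'/f=\kappa-w$ and
\begin{gather}
\zeta'=r(E-1)+r(E+1)\zeta^2-2\kappa\zeta,\label{zeta}\\
w'=w^2-2\kappa w+p+\Big(N-\frac{Ey}{E+1}\Big)w,\label{w}\\
w^2-2\kappa w+p=r^2(E+1)\Pi/f^2.\label{wY}
\end{gather}
At a node, $\zeta$ and $w$ jump from $+\infty$ to $-\infty$. Finally, $\xi=fg/(2r)=xab/2$ and $F=y+\xi$ satisfy
\begin{equation}\label{xi}
2\xi'=-2N\xi+xD-x^2X,\qquad F'=-y^2-NF+\big(1-\tfrac12x^2\big)X .
\end{equation}

To construct the regular solutions, write $\alpha=\lambda r^kz_1$, $E=z_2$ and
$$
\beta=\lambda r^{k+1}\Big(z_3+\frac{(z_2-\sigma)z_1}{2k+1}\Big),\qquad
1-N^2=r^2z_4+\frac{\lambda^2r^{2k}z_1^2z_2^2}{2k+1}.
$$
The equations take the form $r\,dz/dr+Bz=r^2\mathcal F(r,z,\lambda)$, with $B=\mathrm{diag}(0,0,2k+1,3)$ and $\mathcal F$ smooth for small $r$. The contraction principle, applied to
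$$
z(r)=(1,E_0,0,0)+\int_0^r(t/r)^B\,t\,\mathcal F(t,z(t),\lambda)\,dt,
$$
gives a local solution. It depends continuously on $(E_0,\lambda)$, also at $\lambda=0$.

We continue this solution by \eqref{sys} and call it the \emph{orbit} of $(E_0,\lambda)\in\mathcal P$. Let $I=(-\infty,\tau_+)$ be the maximal interval on which $N>0$ and $y>0$. Suppose that $\tau_+<\infty$. Then $N,r,E$ are bounded on $I$. By \eqref{sys}, so are $\alpha,\beta$, then $y$, then $1/E$. Thus the orbit extends beyond $\tau_+$, and
\begin{equation}\label{end}
Ny=0,\qquad Y=N^2-1<0,\qquad f\neq0\qquad\text{at }\tau_+ .
\end{equation}

Let $\nu(E_0,\lambda)\leq\infty$ be the number of nodes in $I$. It is lower semicontinuous. We call a point of $\mathcal P$ \emph{ordinary} if $\nu$ is finite and constant near it. An orbit is \emph{trapped at} $\tau_1\in I$ if it has no node in $I\cap[\tau_1,\infty)$. Nodes are simple and, locally uniformly in $\mathcal P$, stay away from the origin. Continuous dependence therefore gives the following criterion.
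\begin{itemize}
\item[(O)] Let $\tau_1\leq\tau_+$ be finite, with $f(\tau_1)\neq0$. If all nearby orbits whose interval $I$ contains $\tau_1$ are trapped at $\tau_1$, then the point is ordinary.
\end{itemize}

\subsection{Trapping regions}
Where $E\leq1$, the roots of $w^2-2\kappa w+p$ are $w_\pm=\kappa\pm\sqrt{k^2-p}$, and $w_-\leq0\leq w_+$. Set $\eta=N+\frac12$ if $\sigma=1$ and $\eta=0$ if $\sigma=-1$, and define
$$
\mathcal T=\{E\leq1,\ f\neq0,\ w+\eta<w_+\}.
$$
An orbit is in $\mathcal T$ whenever $E\leq1$ and $w<0$.

\begin{lem}\label{outer}
An orbit that is in $\mathcal T$ at $\tau_1\in I$ stays there for the rest of $I$. It is trapped at $\tau_1$, and its parameter is ordinary. Every orbit has at most one node in $I\cap\{E\leq1\}$.
\end{lem}
\begin{proof}
Let $\sigma=1$. Then $w_+\geq2$ is nondecreasing. Where $w+\eta=w_+$ we have $w\geq\frac32-N>0$, and \eqref{w} gives $w'\leq-\eta(w-w_-)+Nw\leq-w/2$. Hence
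$$
(w+\eta)'\leq-\tfrac12(\tfrac32-N)+\tfrac12(1-N^2)=-\tfrac12(N^2-N+\tfrac12)<0 .
$$
If $\sigma=-1$, the condition reads $\zeta<\zeta_+$, where $\zeta_+\geq0$ solves $(E+1)\zeta^2+2k\zeta/r+E-1=0$. Here $\zeta_+'>0$, because $E'<0<r'$, whereas $\zeta'=0$ at $\zeta=\zeta_+$.

In both cases the orbit stays in $\mathcal T$. It enters the open set $\mathcal T\cap\{E<1\}$, so (O) applies. For the last claim, note that $w<0$ just after a node.
\end{proof}

The next lemma rests on a radial analogue of the Lichnerowicz formula. From
\begin{equation}\label{ab}
a'=(k-N)a-(1+x)b,\qquad \big((1+x)b\big)'=-k(1+x)b-yb+pa
\end{equation}
we get
\begin{equation}\label{lich}
\frac{(ra')'}{r}=\frac a2\Big[(k-N)^2+k^2-1+b^2+r^2E^2\big(a^2-2(1-x^2)\big)\Big]+yb .
\end{equation}
We also note that a positive $b$ stays positive while $a>0$ and $E\geq1$, since then $\beta'\geq-k\beta$.

\begin{lem}\label{inner}
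An orbit is trapped at $\tau_1\in I$ if one of the following holds there:
\begin{itemize}
\item[(i)] $E>1$, $a>0$, $b>0$, $a'\geq0$ and $a^2\geq2(1-x^2)$;
\item[(ii)] $\sigma=1$ and $a^2\geq2$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the conditions $a>0$, $a'\geq0$, $a^2\geq2(1-x^2)$. Where they hold with $a'=0$ and $1+x>0$, we have $b>0$ by \eqref{ab}, and so $a''>0$ by \eqref{lich}. As $x^2$ increases, the conditions persist while $1+x>0$. If $\sigma=1$ they persist on the rest of $I$, whatever the value of $E$, and there is no further node. If $\sigma=-1$, in case (i), $a$ and $b$ stay positive until $E=1$. If this value is reached, then $w<0$ and Lemma \ref{outer} applies. This proves (i).

For (ii), let $a>0$ and take the maximal interval ending at $\tau_1$ on which $a^2\geq2$. If $a'\geq0$ at one of its points, we are done. Otherwise it extends to $-\infty$. On it $b>0$, so $ra'$ is negative and increasing. This is impossible, since $ra'\to0$ at the origin.
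\end{proof}

\begin{lem}\label{memory}
Let $\sigma=1$. If $a^2\leq2$ on $I$, then $xab\leq1-N$ on $I$.
\end{lem}
\begin{proof}
By \eqref{xi}, the function $U=1-N-xab$ satisfies
$$
(rU)'/r=-\tfrac12(1-N)^2+(\tfrac12-x+x^2)E^2\alpha^2+(\tfrac12+x+x^2)b^2 .
$$
Where $U<0$ we have $(1-N)^2<x^2a^2b^2\leq2x^2b^2$, and so $(rU)'>0$. Since $rU\to0$ at the origin, $U$ is never negative.
\end{proof}

The third region is designed to contain the points with $E>1$ at which $N$ has a double zero.

\begin{lem}\label{poly}
Let $\tau_1\in I$ and $E(\tau_1)>1$. Put $(\rho,u_0)=(1,1)$ if $\sigma=1$, and $(\rho,u_0)=\big(\sqrt{1-x(\tau_1)^2},\frac56\big)$ if $\sigma=-1$. Define
$$
u=ka/\rho,\qquad v=(1+x)b/\rho,\qquad S=2u-1-v-\tfrac{12}5kN .
$$
If $v>0$, $S>0$ and $u_0<u<\sqrt2k$ at $\tau_1$, then the orbit is trapped at $\tau_1$.
\end{lem}
\begin{proof}
Follow the orbit in $I$ while $E>1$, $S>0$ and $u_0<u<\sqrt2k$. During this time $b>0$, and there is no node. Let $\gamma=\frac14$ if $\sigma=1$ and $\gamma=1$ if $\sigma=-1$. Since $\rho^2\geq1-x^2$, we have $X\geq pu^2/k^2+\gamma v^2$. Therefore
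$$
u'=(k-N)u-kv,\qquad v'\leq-kv+\frac{pu}k,\qquad 2N'\leq1-N^2-\frac{pu^2}{k^2}-\gamma v^2 .
$$
At $u=u_0$, the inequality $S\geq0$ gives $u'\geq k(1-u)+N(\frac{12}5k^2-u)>0$. So $u$ does not reach $u_0$.

Suppose that $S=0$, and put $h=kN$. The terms containing $p$ contribute $\frac{pu}{k}(\frac65u-1)\geq0$ to the lower bound for $S'$. Dropping them and using $S=0$, we find
\begin{equation}\label{Sp}
\frac{S'}k\geq-\frac15+\frac{12}5h+\frac65\gamma v^2-\frac h{k^2}\Big(2u-\frac65h\Big).
\end{equation}
The last bracket is positive, because $2u=1+v+\frac{12}5h$.

If $u\leq\sqrt2$, replace $k^2$ by $1$ and set $d=2u-\frac{12}5$. This gives
$$
\frac{S'}k\geq-\frac15-dh+\frac65h^2+\frac65\gamma\Big(d+\frac75-\frac{12}5h\Big)^2 .
$$
For $\sigma=1$ this quadratic polynomial in $h$ has discriminant $(61d^2-12)/25$, and $|d|\leq\frac37$. For $\sigma=-1$ the discriminant is $(169d^2-120)/25$, and $|d|\leq\frac{11}{15}$. Both are negative, so $S'>0$.

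If $\sqrt2<u\leq\sqrt2k$, then $k\geq2$ and $2u/k^2\leq\sqrt2$. Now \eqref{Sp} gives $S'/k\geq-\frac15+\frac9{10}h+\frac3{10}v^2$. Since $v+\frac{12}5h>\frac95$, either $v\geq1$ or $h\geq\frac13$, and again $S'>0$. So $S$ does not reach zero.

Two exits remain. If $u$ reaches $\sqrt2k$ while $E>1$, Lemma \ref{inner}(i) applies. If $E$ reaches $1$, the orbit is in $\mathcal T$. Indeed $w<0$ for $\sigma=-1$, and for $\sigma=1$
\[
w=\frac{kv}u\leq2k-\frac1{\sqrt2}\Big(1+\frac{12}5N\Big)<2k-\eta=w_+-\eta .\qedhere
\]
\end{proof}

\begin{lem}\label{finite}
If $\tau_+<\infty$, then the parameter is ordinary.
\end{lem}
\begin{proof}
If $\sigma=1$ and $a^2>2$ somewhere in $I$, this follows from Lemma \ref{inner}(ii) and (O). So for $\sigma=1$ we may assume that $xab\leq1-N$, by Lemma \ref{memory}. Below, all quantities are evaluated at $\tau_+$.

\emph{Step 1: if $E\leq1$, then $w+\eta<w_+$.} For $\sigma=-1$ this follows from \eqref{wY} and \eqref{end}. For $\sigma=1$ we have $w=(1+x)b/a$, and \eqref{wY} gives
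$$
(w+\eta)^2-2k(w+\eta)+p=\frac{1+x}{a^2}(Y+2\eta ab)-\eta(2k-\eta).
$$
Either $N=0$ and $x\geq1$, or $y=0$ and hence $x\geq2$. In both cases
$$
Y+2\eta ab\leq(1-N)\Big(\frac{2N+1}x-1-N\Big)\leq0 .
$$
So $w+\eta$ lies strictly between $w_-$ and $w_+$. By Lemma \ref{outer}, nearby orbits whose interval contains $\tau_+$ and which have $E(\tau_+)\leq1$ are trapped at $\tau_+$. This proves the lemma when $E<1$.

\emph{Step 2: the case $E\geq1$.} Here $y>0$, so $N=0$ and $N'\leq0$. If $N'<0$, the intervals of nearby orbits end at most slightly after $\tau_+$. As $f\neq0$, they gain no node, and the point is ordinary.

If $N'=0$, then $X=1$ and $Y=-1$, and \eqref{con} reads $2kab=2-x+2xb^2$. This is positive, so we may assume that $a>0$ and $0<b<1$. We obtain
$$
ka=\frac{2-x}{2b}+xb,\qquad 2ka-(1+x)b=\frac{2-x}b-(1-x)b>1 .
$$
For $\sigma=1$, the expression for $ka$ is affine in $x\in[0,1]$ and exceeds $1$ at both ends, so $ka>1$. For $\sigma=-1$ we have
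$$
ka>1+\frac x2\geq\frac{\sqrt3}2\sqrt{1-x^2},\qquad a'=\frac{2-x}{2b}-b>0 .
$$
These strict inequalities persist under perturbation. Hence a nearby orbit whose interval contains $\tau_+$ and which has $E(\tau_+)>1$ satisfies $v>0$, $S>0$ and $u>u_0$, with $\tau_1=\tau_+$. It is trapped, by Lemma \ref{poly} if $u<\sqrt2k$ and by Lemma \ref{inner} otherwise. Together with Step 1, this verifies (O).
\end{proof}

\subsection{Branches generated by the shooting}
From now on we write $\varepsilon=\sqrt{E_0^2-1}$.

\begin{lem}\label{ends}
\begin{itemize}
\item[(i)] On the part of $I$ where $E\geq1$ and $\varepsilon r\leq\frac12$, we have $\alpha,\beta>0$ and $\hat w:=r(E+\sigma)\beta/\alpha\leq2\varepsilon^2r^2$. If $E$ reaches $1$ there, the orbit enters $\mathcal T$.
\item[(ii)] If $\lambda\geq(2\varepsilon)^k/E_0$, then $\nu=0$.
\item[(iii)] $\nu\to\infty$ as $\lambda\to0$, locally uniformly in $E_0$.
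\end{itemize}
\end{lem}
\begin{proof}
(i) The inequalities are strict near the origin. While they hold, $\alpha'/\alpha=k-\hat w>0$, and \eqref{ab} gives $\hat w'\leq\hat w^2-\hat w+\varepsilon^2r^2$. The right side is nonpositive at $\hat w=2\varepsilon^2r^2\leq\frac12$, so they persist. At $E=1$ we have $w\leq\frac12$ if $\sigma=1$, and $w<0$ if $\sigma=-1$.

(ii) If $k=1$, then $a^2>2(1-x^2)$ and $a,b>0$ near the origin. By \eqref{lich}, $a'>0$ there, and Lemma \ref{inner}(i) applies. If $k\geq2$, then in the region of (i) we have $a'>0$ and $\alpha\geq\lambda r^k\exp(-\varepsilon^2r^2)$. If $I$ ends or $E$ reaches $1$ in this region, then $\nu=0$. Otherwise $a^2\geq4e^{-1/2}(1-E_0^{-2})>2(1-x^2)$ at $r=1/(2\varepsilon)$, and Lemma \ref{inner}(i) applies again.

(iii) As $\lambda\to0$, we have $N\to1$ and $E\to E_0$ on bounded intervals of $r$. By \eqref{masses}, these intervals eventually lie in $I$. The limit of $(f,g)/\lambda$ has infinitely many nodes, since \eqref{zeta} gives $\zeta'\geq1+\zeta^2$ for large $r$.
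\end{proof}

Let $\mathcal B_n$ be the set of points of $\mathcal P$ that have $\nu=n$ and are not ordinary.

\begin{lem}\label{bound}
The points of $\mathcal B_n$ are bound states, and $E_\infty$, $Q$ are continuous on $\mathcal B_n$. Near a point of $\mathcal B_n$ we have $\nu\leq n+1$. Along its orbit, wherever $E\leq1$,
\begin{equation}\label{decay}
f\neq0,\qquad w\geq0,\qquad \frac d{ds}\log\frac{|f|}r\leq-\frac12\sqrt{1-E^2}.
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{finite}, $I=\mathbb R$. Suppose that $E\geq1$ everywhere. By \eqref{masses}, $y\geq c/r$ for $\tau\geq0$, with $c>0$. Since $\int y\,d\tau\leq\log E_0$, this forces $r\to\infty$. Moreover
$$
E-1\geq\log E\geq c\int_\tau^\infty\frac Nr\,d\tau=\frac cr .
$$
Then \eqref{zeta} gives $\zeta'\geq c+r\zeta^2-k^2/r\geq c/2+\zeta^2$ for large $\tau$. This produces infinitely many nodes, a contradiction. So $E(\tau_1)<1$ for some $\tau_1$.

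By Lemma \ref{outer} the orbit never meets $\mathcal T$. Hence $f\neq0$ and $w\geq w_+-\eta\geq0$ where $E\leq1$. There
$$
\big(\log|f/r|\big)'=\kappa-w-N\leq\tfrac12-\sqrt{k^2-p}\leq-\tfrac12\sqrt{-p},
$$
which is \eqref{decay}. Nearby orbits have $n$ nodes before $\tau_1$ and at most one after it.

For $\tau\geq\tau_1$ we also have $\zeta\leq2+2k/r(\tau_1)$, since otherwise $\zeta$ would blow up by \eqref{zeta}. As $r\leq s$ and $s'\geq r(\tau_1)$, it follows that $s\to\infty$ and $R\leq Ce^{-\delta s}$ for some $\delta>0$. Next, $2(1-N)'\leq X-(1-N)$ gives $N\to1$, so $r$ grows exponentially in $\tau$. By \eqref{masses}, $r(1-N^2)$ has a finite limit $2M>0$. By \eqref{con}, $ry\to M$. Thus $\int y\,d\tau<\infty$ and $E_\infty>0$.

These upper bounds hold with the same constants at nearby points of $\mathcal B_n$. The continuity of $Q$ and $E_\infty$ follows by dominated convergence.
\end{proof}

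\begin{proof}[Proof of Theorem \ref{th:branch}]
The set $\mathcal O=\{\nu>n\}$ is open. A point of its boundary in $\mathcal P$ has $\nu=j\leq n$ and is not ordinary. By Lemma \ref{bound}, $\nu\leq j+1$ near it, so $j=n$. Thus $\partial\mathcal O\subset\mathcal B_n$.

By Lemma \ref{ends} there is a continuous function $\ell>0$ such that $\{\lambda<\ell(E_0)\}\subset\mathcal O$, while $\{\lambda>(2\varepsilon)^k/E_0\}$ does not meet $\overline{\mathcal O}$. These two sets are connected, and $\partial\mathcal O$ separates them. If a closed subset of the plane separates two points, then so does one of its components \cite[Ch.~V, \S14]{New}. As $\mathcal P$ is homeomorphic to the plane, some component $\mathcal C_n$ of $\partial\mathcal O$ separates the two sets. It must meet every line $E_0=\mathrm{const}$.
\end{proof}

\subsection{Frequency and mass along the branches}
The barrier in the next lemma is modelled on the proofs of Buchdahl inequalities in \cite{An,KS}. The term $\xi$ makes up for the lack of a pointwise energy condition.

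\begin{lem}\label{freq}
If $\varepsilon\leq\frac1{20}$, then $E_\infty\geq(1+10\varepsilon)^{-1}$ on every $\mathcal B_n$.
\end{lem}
\begin{proof}
First, $\xi\leq\varepsilon R^2$ everywhere. For $\varepsilon r\geq\frac12$ this follows from $\xi\leq R^2/(4r)$. For $\varepsilon r\leq\frac12$, Lemma \ref{ends}(i) shows that $E>1$, that $\xi<0$ if $\sigma=-1$, and that $\xi\leq\varepsilon^2R^2$ if $\sigma=1$.

Let $c=\frac12+5\varepsilon$, so that $cE_0<1$, and let $G=F-(\frac12+cE)(1-N)$. By \eqref{xi},
$$
G'+\Big(y+\frac{1+N}2\Big)G=\xi\Big(y+\frac{1-N}2\Big)-\frac{R^2}2\Big(cE^3-\frac32E^2+1\Big).
$$
The last bracket decreases in $E\in[0,E_0]$ and exceeds $4\varepsilon$ at $E_0$. So the right side is negative if $\xi\leq0$ or $y\leq\frac32$. The latter holds near the origin, where $G\to0$; hence $G<0$ there. At a zero of $G$, either $\xi\leq0$ or $y\leq\frac12+cE\leq\frac32$, so $G'<0$. Therefore $G<0$ everywhere. At infinity $rG\to M(\frac12-cE_\infty)$, and the claim follows.
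\end{proof}

\begin{lem}\label{small}
For fixed $n$, $Q\to0$ on $\mathcal B_n$ as $E_0\to1$.
\end{lem}
\begin{proof}
The constants $c,C>0$ below depend only on $k$ and $n$. By Lemma \ref{freq}, $E\to1$ uniformly. Let $q(r)$ be the integral of $ER^2\,ds$ up to radius $r$. By \eqref{masses}, $cq\leq ry\leq Cq$ and $r(1-N^2)\leq Cq$. Since $d\tau\geq dr/r$, we have
\begin{equation}\label{drop}
\log\frac{E(r)}{E(\theta r)}\geq c\,(1-\theta^{-1})\frac{q(r)}r\qquad(\theta>1).
\end{equation}
Thus $\sup q(r)/r\to0$, and we may assume that $N\geq\frac12$ and $y\leq1$.

If $p(\tau_0)$ is large, then $p\geq e^{-2}p(\tau_0)$ on $[\tau_0-1,\tau_0]$. As $w'\geq\frac12w^2+p-C$ by \eqref{w}, this interval would contain more than $n$ nodes. So $p\leq C$, and hence $w'\leq C$ wherever $|w|\leq1$. Define $r_1$ by $E(r_1)=1$. Since $w\geq0$ for $r\geq r_1$, there is $\theta=\theta(k,n)>1$ such that $f\neq0$ and $w\geq-1$ for $r\geq r_1/\theta^2$. There $d\log|f|/d\log r\leq2k+2$.

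Define $r_*$ by $r_*q(r_*)=\Lambda$. If $\theta r_*\leq r_1$, then \eqref{drop} gives $p(r_*)\geq c\Lambda$. We fix $\Lambda=\Lambda(k,n)$ so large that this is impossible. Then $r_*/\theta>r_1/\theta^2$. Comparing with the values of $f$ on $[r_*/\theta,r_*]$, we get $f^2\leq Cq(r_*)/r_*$ on $[r_*,\theta^2r_*]$. For $r\geq\theta^2r_*$, \eqref{drop} at $\theta r_*$ gives $1-E^2\geq c/r_*^2$. By \eqref{decay}, it follows that $\int_{r\geq r_*}f^2ds\leq Cq(r_*)$. Integrating \eqref{fg} over all radii shows that $\int g^2ds\leq\int f^2ds$. Hence
\[
Q^2\leq Cq(r_*)^2=C\Lambda\,q(r_*)/r_*\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{lem}\label{large}
Fix $E_0>1$. If $(E_0,\lambda_n)\in\mathcal B_n$, then $Q(E_0,\lambda_n)\to\infty$ as $n\to\infty$.
\end{lem}
\begin{proof}
Suppose that $Q$ is bounded along a subsequence. By Lemma \ref{ends}(ii) we may assume that $\lambda_n\to\lambda\geq0$. By \eqref{masses}, $r(1-N^2)\leq C$, and $ry\leq C$ where $E\geq1$. Hence $\log E\leq C/r$ for $r\geq C$, uniformly in $n$. This excludes $\lambda=0$, for then $E\to E_0$ on bounded intervals.

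By Lemma \ref{bound}, $\nu$ is bounded near any point at which it is finite. So the limit orbit has $\nu=\infty$. It therefore has $I=\mathbb R$ and, by Lemma \ref{outer}, $E>1$. As in the proof of Lemma \ref{bound}, $r\to\infty$. The orbit inherits the bounds above and $\int R^2ds<\infty$. Thus $N\to1$ and $E\to1$, and by \eqref{masses} both $ry$ and $r(E-1)$ tend to some $M>0$. Now
$$
(r^2\Pi)'/r^2=\big(2N(E-1)-yE\big)f^2+\big(2N(E+1)-yE\big)g^2-2\kappa Nfg/r .
$$
This quadratic form and the form \eqref{Pi} are positive definite for large $r$. So $\Pi\geq c/r^2$ for large $r$, and $\int r\Pi\,ds=\infty$. On the other hand, \eqref{fg} gives
$$
r\Pi=2r(E-1)f^2+(N-2\kappa)fg-\frac d{ds}(rfg).
$$
The first two terms are integrable and $\liminf r|fg|=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:mass}]
Apply \eqref{back} to $\mathcal C_n$. The functions
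$$
\frac{\omega T(0)}{|m|}=E_0,\qquad T(0)=\frac{E_0}{E_\infty}>E_0,\qquad \frac\omega{|m|}=E_\infty<1,\qquad |m|=\sqrt{\frac Q{4k}}
$$
are continuous on this connected set. As $E_0\to1$, Lemmas \ref{freq} and \ref{small} give $T(0)\to1$, $\omega/|m|\to1$ and $m\to0$. This proves Theorem \ref{th:main} and Theorem \ref{th:mass}(i). By Lemma \ref{large}, $\sup_{\mathcal C_n}|m|\to\infty$, which proves Theorem \ref{th:mass}(ii).
\end{proof}

\subsection{Necessary conditions}
We now consider an arbitrary particlelike solution. In the variables \eqref{scal} it solves \eqref{con} and \eqref{sys} for all $\tau\in\mathbb R$, with $0<N<1$. At infinity $N\to1$ and $E\to E_\infty=\omega/|m|$. Moreover $\int R^2ds<\infty$, so $\liminf rR^2=0$. No sign is assumed for $y$.

\begin{proof}[Proof of Theorem \ref{th:nec}]
\emph{Step 1: $E_0>1$.} Suppose that $E_0\leq1$. Then $E<1$ for small $r>0$; for $E_0=1$ this follows from \eqref{masses}. While $E<1$, the product $fg$ is negative and decreasing by \eqref{fg}. This cannot last forever, so there is a first point at which $E=1$. There $y\leq0$, and $Y<0$ by \eqref{con}.

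If $\sigma=1$, this contradicts \eqref{Pi}. If $\sigma=-1$, we may assume that $\alpha,\beta>0$ up to that point. Then
$$
(r\alpha-k\beta)'=(N-kE)r\alpha+r^2(1-E)\beta+k^2\beta\geq-k(r\alpha-k\beta).
$$
So $r\alpha\geq k\beta$, and at $E=1$ we get $Y=2\alpha(r\alpha-k\beta)/r\geq0$, again a contradiction.

\emph{Step 2: $F\leq21$.} The function $L=F+\max(3-x^2,0)N$ is locally Lipschitz, and its limit at the origin is at most $3$. It suffices to show that $L'<0$ almost everywhere on $\{L\geq21\}$. On this set $F\geq18$. At almost every such point with $x^2\geq3$, we have $L'=F'<0$ by \eqref{xi}. Where $x^2<3$, using $x'=xy$, we find
$$
L'\leq\tfrac32-y^2-NF-\tfrac12X+6N|y|\leq\tfrac12(3-y^2-X)-N(F-18).
$$
If $L'\geq0$, then $y^2+X\leq3$. Now \eqref{con} gives $2k|ab|\leq|Y|+3X<14$. Hence $|\xi|<7$ and $F<9$, which is absurd.

\emph{Step 3: the bound on $E_\infty$.} We may assume that $E_\infty<\frac12$. By Step 1 there is a last time $\tau_1$ at which $E=\frac12$, and we work on $[\tau_1,\infty)$. There $fg$ decreases and $\liminf|fg|=0$, so $\xi>0$ and $y<F$. By \eqref{xi},
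$$
F'\leq-NF-X ,
$$
so $rF$ decreases. For large $r$ we have $2NF\geq2Ny\geq Y\geq-CR^2$. Hence $\lim rF\geq0$, and $F>0$. Integrating, we obtain $\int NF\,d\tau+\int X\,d\tau\leq21$. Also $\int(1-N)\,d\tau\leq23$, because $1-N\leq2N'+X$. Therefore
\[
\log\frac1{2E_\infty}=\int_{\tau_1}^\infty y\,d\tau\leq\int_{\tau_1}^\infty F\,d\tau\leq21+21\cdot23 .\qedhere
\]
\end{proof}

\end{document}
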